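\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Exact Capacity Threshold for Self-intersections\\ of the Brownian Signature Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the signature path of $d$-dimensional Brownian motion, truncated at degree $n$, is non-self-intersecting outside a set of zero $(r,q)$-capacity if and only if $rq\leqslant\dim G^{n}(\R^{d})-\min\{4,2+d/2\}$, where $G^{n}(\R^{d})$ is the free nilpotent group. This holds for all real $r\geqslant0$ and $q>1$, the critical case included. It sharpens a sufficient condition of Boedihardjo, Geng, Liu and Qian and decides the conjectures which they made about the threshold. More generally, we find the exact threshold for points of any multiplicity and for fractional Brownian motion with any Hurst parameter $H>1/4$.
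\end{abstract}

\section{Introduction}

The \textit{signature} of a path is the tensor series formed by its iterated integrals. The question of how much of the path it remembers goes back to Chen \cite{Chen58}. By the theorems of Hambly and Lyons \cite{HL10} for bounded variation paths and of Boedihardjo, Geng, Lyons and Yang \cite{BGLY16} for rough paths, only tree-like pieces are forgotten. Such pieces correspond to loops of the \textit{signature path}, obtained by letting the upper limit of integration vary. It is therefore natural to ask how exceptional it is for the signature path of a random process to meet itself. Malliavin's $(r,q)$-capacities provide a scale on which to measure this.

For Brownian motion itself the question is classical. Kakutani \cite{Kakutani44} and Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK50} showed that double points are almost surely absent exactly when $d\geqslant4$. For the $(1,2)$-capacity, Fukushima \cite{Fukushima84} excluded them when $d\geqslant7$, and Lyons \cite{Lyons86} proved that the exact condition is $d\geqslant6$. For the $(r,q)$-capacity, Takeda \cite{Takeda84} obtained the sufficient condition $d>rq+4$. Boedihardjo, Geng, Liu and Qian \cite{BGLQ16} extended this to the signature path truncated at degree $n$. They proved that self-intersections occur only on a set of zero $(r,q)$-capacity if
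\begin{equation}\label{eq:old}
\binom{n+d-1}{n}>rq+4 .
\end{equation}
They suggested that the binomial coefficient could be replaced by $\dim G^{n}(\R^{d})$, and they conjectured an exact criterion for $n=q=2$.

Later work has treated fractional Brownian motion with Hurst parameter $H$. Li and Qian \cite{LQ19} excluded double points for a $(1,2)$-capacity when $H\leqslant1/2$ and $d>2+2/H$. Ouyang and Roberson-Vickery \cite{OR22} obtained the condition $d>rq+2/H$ for elliptic rough differential equations. The density of the truncated signature, which was the obstacle identified in \cite{BGLQ16}, has been studied by Baudoin, Feng and Ouyang \cite{BFO20} and by Geng, Ouyang and Tindel \cite{GOT19}. Geng and Wang \cite{GW25} have estimated joint densities and hitting probabilities for hypoelliptic equations. We are not aware of an earlier necessary and sufficient capacity criterion in degree $n\geqslant2$.

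The purpose of this paper is to give such a criterion for all values of the parameters. Its form has a simple explanation. If the Brownian signature path returns to a point during two time windows of length $\eps^{2}$, then the log-signature across the gap between the windows lies in a box whose sides in degree $i$ have length about $\eps^{i}$. Capacity sees the Euclidean geometry of this box, and in effect it discards the $rq$ thinnest directions. The volume of what remains has to be compared with the number $\eps^{-4}$ of pairs of windows. In dimensions two and three this leads to a threshold larger than $\dim G^{n}(\R^{d})-4$.

For sufficiency we follow Kakutani's sub-division scheme, as does \cite{BGLQ16}, but we put the maximal estimate and the small ball estimate into one test function, so that no power of $\eps$ is lost. In the critical case the resulting functions are only bounded in norm, and we conclude by weak compactness. This is modelled on the classical proof that sets of finite Hausdorff measure in the critical dimension have zero Bessel capacity (see \cite{AH96}, Chapter 5). For necessity we slice the Wiener space along finitely many piecewise linear directions, in the spirit of Feyel and de La Pradelle \cite{FP92}, and we bound the Hausdorff dimension of the slices from below. The critical case with $r=0$ uses a form of Talagrand's covering argument \cite{Talagrand98} (see also \cite{DLMX21}).

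Section 2 states the results, Section 3 contains the proofs, and Section 4 returns to the conjectures of \cite{BGLQ16}.

\section{Formulation of Main Result}

Fix $d\geqslant2$ and $H\in(1/4,1)$. Let $W$ be the space of continuous paths $w:[0,1]\to\R^{d}$ with $w_{0}=0$, let $\PP$ be the law of fractional Brownian motion with Hurst parameter $H$, and let $\mathcal{H}$ be its Cameron--Martin space. Brownian motion is the case $H=1/2$.

Write $D$ for the Malliavin derivative and $\mathcal{L}$ for the Ornstein--Uhlenbeck operator. For real $r\geqslant0$ and $q>1$, put $U_{r}=(1-\mathcal{L})^{-r/2}$ and $\DD_{r,q}=U_{r}L^{q}$, with norm $\|U_{r}f\|_{r,q}=\|f\|_{L^{q}}$. The operator $U_r$ preserves positivity. The \textit{$(r,q)$-capacity} of an open set $O$ is
\[
\Cp_{r,q}(O)=\inf\{\|F\|_{r,q}:\ F\geqslant1\ \text{a.e. on }O\},
\]
and that of an arbitrary set is the infimum over its open supersets. It is countably sub-additive and increasing in $r$, and $\Cp_{0,q}=\PP^{1/q}$ on Borel sets. For integer $r$, Meyer's inequalities say that $\|F\|_{r,q}$ is comparable to $\sum_{i\leqslant r}\|D^{i}F\|_{L^{q}}$, so the sets of zero capacity are those of \cite{BGLQ16}. A set is \textit{slim} if all its capacities vanish.

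Fix $p_{0}\in(2,4)$ with $p_{0}H>1$. Let $\Omega$ be the set of $w$ whose dyadic piecewise linear interpolations $w^{(m)}$ have lifts converging in $p_{0}$-variation to a rough path $\mathbf{w}$. The complement of $\Omega$ is slim by \cite{BGQ16}, Theorem 2.1. (For $H>1/2$, the covariance hypotheses of that theorem hold on $[0,1]$ with exponent $1/2$.) For $w\in\Omega$, let $S_{n}(\mathbf{w})_{s,t}\in G^{n}(\R^{d})$ be the signature over $[s,t]$ truncated at degree $n$. For $n\geqslant1$ and $k\geqslant2$ define
\[
\mathcal{O}_{n,k}=\{w\in\Omega:\ S_{n}(\mathbf{w})_{0,t_{1}}=\cdots=S_{n}(\mathbf{w})_{0,t_{k}}\text{ for some }0\leqslant t_{1}<\cdots<t_{k}\leqslant1\}.
\]

The Lie algebra of $G^{n}(\R^{d})$ is graded, $\g=\g_{1}\oplus\cdots\oplus\g_{n}$. The dimensions $d_{i}=\dim\g_{i}$ of its \textit{layers} are given by Witt's formula. In particular $d_{1}=d$ and $d_{2}=d(d-1)/2$. For $0\leqslant j\leqslant n$ set
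\[
N_{j}=\sum_{i\leqslant j}d_{i},\qquad Q_{j}=\sum_{i\leqslant j}i\,d_{i},\qquad N=N_{n}=\dim G^{n}(\R^{d}),\qquad Q=Q_{n}.
\]

Our main result for Brownian motion is the following.

\begin{thm}\label{thm:BM}
Let $H=1/2$, $d\geqslant2$, $n\geqslant1$, $r\geqslant0$ and $q>1$. Then $\Cp_{r,q}(\mathcal{O}_{n,2})=0$ if and only if
\[
rq\leqslant\dim G^{n}(\R^{d})-\min\Big\{4,\ 2+\frac{d}{2}\Big\}.
\]
\end{thm}

\begin{rem}
For fixed $d$, the threshold grows exponentially in $n$, while the bound in (\ref{eq:old}) grows polynomially. The first values are as follows.
\[
\begin{array}{ll|ccccc}
 & & n=2 & n=3 & n=4 & n=5 & n=6\\ \hline
d=2 & \text{condition (\ref{eq:old}): } rq< & -1 & 0 & 1 & 2 & 3\\
 & \text{exact condition: } rq\leqslant & 0 & 2 & 5 & 11 & 20\\ \hline
d=3 & \text{condition (\ref{eq:old}): } rq< & 2 & 6 & 11 & 17 & 24\\
 & \text{exact condition: } rq\leqslant & 2.5 & 10.5 & 28.5 & 76.5 & 192.5
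\end{array}
\]
For $n=1$ the condition reads $d\geqslant rq+4$. This includes the theorems of Takeda and Lyons, and it covers the equality case for every $(r,q)$.
\end{rem}

Theorem \ref{thm:BM} is a special case of a more general statement. Let $\beta:(-\infty,N]\to[0,Q]$ be the continuous function which vanishes on $(-\infty,0]$ and has slope $j$ on $[N_{j-1},N_{j}]$, so that $\beta(N_{j})=Q_{j}$. This is the lower dimension comparison function of Balogh, Tyson and Warhurst \cite{BTW09}.

\begin{thm}\label{thm:main}
Let $H\in(1/4,1)$, $d\geqslant2$, $n\geqslant1$, $k\geqslant2$, $r\geqslant0$ and $q>1$. Then $\Cp_{r,q}(\mathcal{O}_{n,k})=0$ if and only if
\begin{equation}\label{eq:main}
\beta\Big(N-\frac{rq}{k-1}\Big)\geqslant\vartheta,\qquad\text{where }\ \vartheta=\frac{k}{(k-1)H}.
\end{equation}
\end{thm}

\begin{rem}
For $n=1$ the criterion is $(k-1)d\geqslant rq+k/H$. For $r=0$ it says that $k$-multiple points are almost surely absent exactly when $(k-1)HQ\geqslant k$. The case $n=1$, $r=0$ is known, its critical part being due to Talagrand \cite{Talagrand98}.
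\end{rem}

\section{Proof of the Main Theorem}

Throughout, $C$ denotes a positive constant which may change from line to line. It may depend on $d,n,k,H$ and on other fixed parameters. We use the following standard facts from the Malliavin calculus (see \cite{FK85,Malliavin97,Nualart06}). The abbreviation q.e.\ means outside a set of zero $(r,q)$-capacity.

\begin{itemize}
\item[(F1)] For $0<r<\sigma$, the space $\DD_{r,q}$ is the complex interpolation space $[L^{q},\DD_{\sigma,q}]_{r/\sigma}$. Indeed, $1-\mathcal{L}$ has bounded imaginary powers \cite{Stein70}, so Theorem 1.15.3 of \cite{Triebel78} applies. In particular $\|F\|_{r,q}\leqslant C\|F\|_{L^q}^{1-r/\sigma}\|F\|_{\sigma,q}^{r/\sigma}$.
\item[(F2)] Let $r>0$. Each $F\in\DD_{r,q}$ has a quasi-continuous version, which satisfies $\Cp_{r,q}(F\geqslant1)\leqslant C\|F\|_{r,q}$. An a.e.\ inequality between quasi-continuous functions holds q.e. A sequence of quasi-continuous functions converging in $\DD_{r,q}$ has a subsequence converging q.e.\ to a quasi-continuous version of the limit.
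\item[(F3)] The sum $\mathcal{C}_{m}$ of the Wiener chaoses of order at most $m$ is closed under convergence in probability. On $\mathcal{C}_m$ all the norms $\|\cdot\|_{r,q}$ are equivalent, and they induce the topology of convergence in probability.
\end{itemize}

We also use some facts from rough path theory (see \cite{FV10}, Chapters 7, 9 and 15). We identify $G^{n}(\R^{d})$ with the Euclidean space $\g$ through the logarithm. The product $x\cdot y$ is then polynomial, the identity is $0$, and $x^{-1}=-x$. Left and right translations have Jacobian one. The dilation $\delta_{\lambda}$, which multiplies the layer $x_{i}$ by $\lambda^{i}$, is an automorphism with Jacobian $\lambda^{Q}$. The Carnot--Carath\'eodory norm $\|x\|_{cc}$ is symmetric, sub-additive, homogeneous under dilations, and comparable to $\max_{i}|x_{i}|^{1/i}$.

For $s\leqslant t$ put $X_{s,t}=\log S_{n}(\mathbf{w})_{s,t}$ and $X_{t,s}=-X_{s,t}$. On $\Omega$ this is continuous in $(s,t)$, and Chen's identity $X_{s,t}\cdot X_{t,u}=X_{s,u}$ holds. We use the same notation for paths of bounded variation. For an interval $J=[s,t]$ write
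\[
X_{J}=X_{s,t},\qquad\hat{X}_{J}=\delta_{|J|^{-H}}X_{J},\qquad\osc(J)=\sup_{u,v\in J}\|X_{u,v}\|_{cc}.
\]
By self-similarity, $\hat{X}_{J}$ has the law of $X_{0,1}$. On $\Omega$ we have $X_{J}(w)=\lim_{m}X_{J}(w^{(m)})$. So by (F2) and (F3), $X_{J}$ is quasi-continuous and its $i$-th layer has components in $\mathcal{C}_{i}$.

If $h$ is piecewise linear, then $h^{(m)}\to h$ in total variation. The continuity of rough path translation (\cite{FV10}, Section 9.4) therefore gives
\begin{equation}\label{eq:transl}
\Omega+h=\Omega,\qquad X_{J}(w+h)=\lim_{m\to\infty}X_{J}(w^{(m)}+h)\quad(w\in\Omega).
\end{equation}
In particular $X_{J}(w+h)$ depends on $h$ only through its increments in $J$.

\subsection{A Joint Density Estimate}

The non-degeneracy of $X_{0,1}$ is known \cite{BFO20}. We need a version for several intervals which is uniform in their lengths and positions, and we prove it directly. The use of Sard's theorem together with dilations is borrowed from \cite{GOT19}.

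Let $\mathcal{V}\subset W$ be the space of paths which are linear on each of $m_{0}$ equal sub-intervals of $[0,1]$, with a fixed Euclidean norm. Let $\Pi(v)=X_{0,1}(v)$ for $v\in\mathcal{V}$. The $i$-th layer of $\Pi$ is a homogeneous polynomial of degree $i$. By Chow's theorem, every element of $\g$ is the log-signature of a piecewise linear path. Hence for some $m_{0}$ the image of $\Pi$ has positive measure, and Sard's theorem gives a path at which $d\Pi$ is onto. Following this path by its reversal and doubling $m_{0}$, we obtain $v_{0}\in\mathcal{V}$ such that
\begin{equation}\label{eq:v0}
\Pi(v_{0})=0,\qquad d\Pi(v_{0})\text{ is onto}.
\end{equation}
We fix this $\mathcal{V}$. For $J=[s,t]$ and $v\in\mathcal{V}$, let $v^{J}\in W$ be the path which equals $|J|^{H}v((\cdot-s)/|J|)$ on $J$ and is constant on either side of $J$.

\begin{lem}\label{lem:dir}
(1) If $J_{1},\ldots,J_{m}\subset[0,1]$ are non-overlapping intervals and $v_{1},\ldots,v_m\in\mathcal{V}$, then
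\[
C^{-1}\sum_{l}|v_{l}|\leqslant\Big\|\sum_{l}v_{l}^{J_{l}}\Big\|_{\mathcal{H}}\leqslant C\sum_{l}|v_{l}|,
\]
where $C$ depends on $m$ but not on the intervals.

(2) For $w\in\Omega$, the map $\Pi_{w}(v)=\hat{X}_{J}(w+v^{J})$ is polynomial on $\mathcal{V}$, and the $i$-th layer of $\Pi_{w}-\Pi$ has degree less than $i$.

(3) Every $x\in\g$ has a preimage under $\Pi_{w}$ at which $d\Pi_{w}$ is onto.
\end{lem}

\begin{proof}
(1) By the spectral representation of fractional Brownian motion on the line, a path $h$ with compactly supported derivative satisfies
\[
\|h\|_{\mathcal{H}}^{2}\leqslant C\int_{\R}|\mathcal{F}\dot{h}(\lambda)|^{2}|\lambda|^{2H-1}d\lambda,
\]
where $\mathcal F$ is the Fourier transform. The integral is finite when $\dot{h}$ is a step function, since $0<H<1$. For $h=v^{J}$ it does not depend on $J$. This gives the upper bound. For the lower bound, apply $|h_{t}-h_{s}|\leqslant\|h\|_{\mathcal{H}}|t-s|^{H}$ with $s,t\in J_{l}$ to $h=\sum_lv_l^{J_l}$. This yields $\sup|v_{l}|\leqslant\|h\|_{\mathcal{H}}$.

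(2) For a path of bounded variation in place of $w$, this follows by expanding the iterated integrals multilinearly, since the logarithm respects the grading. The assertion passes to the limit in (\ref{eq:transl}), because pointwise convergence of polynomials of bounded degree implies convergence of their coefficients.

(3) By (2), the maps $v\mapsto\delta_{1/\lambda}(\Pi_{w}(\lambda v)-x)$ converge to $\Pi$ in $C_{\mathrm{loc}}^{1}$ as $\lambda\to\infty$. By (\ref{eq:v0}) and the inverse function theorem, for large $\lambda$ they have a zero near $v_{0}$ at which the differential is onto.
\end{proof}

\begin{prop}\label{prop:density}
Let $J_{1},\ldots,J_{m}\subset[0,1]$ be non-overlapping intervals and let $\eta=(\hat{X}_{J_{1}},\ldots,\hat{X}_{J_{m}})$. For every Borel set $B\subset\g^{m}$ and every $F\geqslant0$ lying in a finite sum of chaoses,
\[
\E[F\,\mathbf{1}_{B}(\eta)]\leqslant C\|F\|_{mN,2}\,\Leb(B),
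\]
where $C$ depends on $m$ but not on the intervals.
\end{prop}

\begin{proof}
We first show that the determinant of the Malliavin matrix $\gamma$ of $\eta$ has negative moments of all orders, uniformly in the intervals.

Fix an integer $K$, and divide each $J_{l}$ into $K$ equal parts $J_{l,1},\ldots,J_{l,K}$. Orthogonal projection in $\mathcal{H}$ gives a decomposition
\[
w=w'+\sum_{l,c}v_{l,c}^{J_{l,c}},
\]
in which the Gaussian vector $(v_{l,c})\in\mathcal{V}^{mK}$ is independent of $w'$. By Lemma \ref{lem:dir} (1), its density is at most $C\prod_{l,c}\exp(-|v_{l,c}|^{2}/C)$.

Choose $u_{1},\ldots,u_{N}\in\mathcal{V}$ such that $\Delta=\det(\partial_{u_{1}}\Pi,\ldots,\partial_{u_{N}}\Pi)$ does not vanish at $v_{0}$. The polynomial $\Delta$ is homogeneous of degree $Q-N$. Let $\Delta_{l,c}$ be the determinant formed by the derivatives of $\hat{X}_{J_{l,c}}$ in the directions $u_{1}^{J_{l,c}},\ldots,u_{N}^{J_{l,c}}$. Given $w'$, Lemma \ref{lem:dir} (2) shows that $\Delta_{l,c}$ is a polynomial in $v_{l,c}$ alone, equal to $\Delta$ plus terms of lower degree.

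If $Q=N$, then $\Delta_{l,c}$ is a fixed non-zero constant. Otherwise, on every line parallel to $v_{0}$ it is a polynomial of degree $Q-N$ with leading coefficient $\Delta(v_{0})$. In both cases $\{|\Delta_{l,c}|\leqslant\eps\}$ meets each such line in a set of length at most $C\eps^{1/Q}$ for small $\eps$. Therefore, uniformly in $w'$,
\begin{equation}\label{eq:sublevel}
\int_{\mathcal{V}}\mathbf{1}_{\{|\Delta_{l,c}|\leqslant\eps\}}\exp(-|v_{l,c}|^{2}/C)\,dv_{l,c}\leqslant C\eps^{1/Q}.
\end{equation}

Now fix $c$, and let $M_{c}$ be the square matrix of derivatives of $\eta$ in the $mN$ directions $u_{i}^{J_{l,c}}$. It is block diagonal. By Chen's identity, $\hat{X}_{J_{l}}=g\cdot(\delta_{K^{-H}}\hat{X}_{J_{l,c}})\cdot g'$, where $g$ and $g'$ do not vary in these directions. Hence $\det M_{c}=K^{-HQm}\prod_{l}\Delta_{l,c}$. The directions have bounded norm in $\mathcal{H}$, so $M_{c}M_{c}^{T}\leqslant C\gamma$ as quadratic forms. It follows that
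\[
\det\gamma\geqslant C^{-1}\max_{c}\prod_{l}\Delta_{l,c}^{2}.
\]
Thus if $\det\gamma\leqslant\eps^{2m}$, then for every $c$ there is an $l$ with $|\Delta_{l,c}|\leqslant C\eps$. There are $m^{K}$ ways to make these choices, and each restricts $K$ different variables $v_{l,c}$. By (\ref{eq:sublevel}),
\[
\PP(\det\gamma\leqslant\eps^{2m})\leqslant C\eps^{K/Q}.
\]
As $K$ is arbitrary, the negative moments are uniformly bounded.

The Sobolev norms of $\eta$ are uniformly bounded by (F3). The integration by parts formula (\cite{Nualart06}, Proposition 2.1.4) therefore gives
\[
|\E[F\,(\partial_{1}\cdots\partial_{mN}\psi)(\eta)]|\leqslant C\|F\|_{mN,2}\sup|\psi|
\]
for smooth $\psi$ which are bounded together with all their derivatives. Given $\phi\in C_{c}^{\infty}$, take $\psi(x)=\int_{\{y\leqslant x\}}\phi(y)dy$, where the inequality is coordinatewise. We get $|\E[F\phi(\eta)]|\leqslant C\|F\|_{mN,2}\|\phi\|_{L^{1}}$, which proves the claim.
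\end{proof}

\subsection{A Small Ball Capacity Estimate}

As in \cite{BGLQ16}, we control oscillations by a dyadic series. We keep this series as a single smooth functional. Put $M=8\,n!$.

\begin{lem}\label{lem:max}
For every dyadic interval $I$ there is a quasi-continuous $R_{I}\in\mathcal{C}_{M}$ with $R_{I}\geqslant0$ such that, with constants independent of $I$,
\[
\|R_{I}\|_{L^{2}}\leqslant C\qquad\text{and}\qquad\osc(I)\leqslant C|I|^{H}R_{I}^{1/M}\ \text{ on }\Omega.
\]
\end{lem}

\begin{proof}
The function $\pi(x)=\sum_{i}|x_{i}|^{M/i}$ is a polynomial comparable to $\|x\|_{cc}^{M}$, and $\pi(\delta_{\lambda}x)=\lambda^{M}\pi(x)$. Let $\mathcal{D}_{l}$ be the partition of $I$ into $2^{l}$ equal intervals, and set
\[
R_{I}=|I|^{-HM}\sum_{l\geqslant0}2^{l}\sum_{J\in\mathcal{D}_{l}}\pi(X_{J}).
\]
The $l$-th term belongs to $\mathcal{C}_{M}$ and has $L^{2}$-norm at most $C2^{l(2-HM)}$. Since $HM>2$, the series converges in every $\DD_{r,q}$, and its sum is quasi-continuous by (F2).

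A sub-interval of $I$ with dyadic end points is a non-overlapping union of dyadic intervals, at most two from each $\mathcal{D}_{l}$. By sub-additivity and continuity,
\[
\osc(I)\leqslant2\sum_{l\geqslant0}\max_{J\in\mathcal{D}_{l}}\|X_{J}\|_{cc}\leqslant C|I|^{H}\sum_{l\geqslant0}(2^{-l}R_{I})^{1/M}.\qedhere
\]
\end{proof}

By a \textit{cube} we mean a product $\bI=I_{1}\times\cdots\times I_{k}$ of dyadic intervals $I_{l}=[a_{l},b_{l}]$ of equal length such that $b_{l}<a_{l+1}$. Its \textit{gaps} are the intervals $J_{l}=[b_{l},a_{l+1}]$, $1\leqslant l<k$. Put $L=(k-1)N$, and define the following elements of $\g^{k-1}\cong\R^{L}$:
\[
\xi_{\bI}=(X_{J_{l}})_{l<k},\qquad\Phi_{\bI}(\bt)=(X_{b_{l},t_{l}}\cdot X_{t_{l+1},a_{l+1}})_{l<k}\quad(\bt\in\bI).
\]
We call the random compact set $\Gamma_{\bI}=\Phi_{\bI}(\bI)$ the \textit{target set}. Chen's identity gives $X_{J_{l}}=X_{b_{l},t_{l}}\cdot X_{t_{l},t_{l+1}}\cdot X_{t_{l+1},a_{l+1}}$. Hence
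\begin{equation}\label{eq:AI}
A_{\bI}:=\{w\in\Omega:\ X_{0,t_{1}}=\cdots=X_{0,t_{k}}\text{ for some }\bt\in\bI\}=\{w\in\Omega:\ \xi_{\bI}\in\Gamma_{\bI}\}.
\end{equation}
The set $\mathcal{O}_{n,k}$ is the countable union of the Borel sets $A_{\bI}$. We also write
\[
\Lambda_{\bI}=1+\sum_{l=1}^{k}R_{I_{l}},\qquad T_{j}=\sum_{i=1}^{n}\min(i,j)\,d_{i}=Q_{j-1}+j(N-N_{j-1}).
\]

\begin{prop}\label{prop:ball}
Fix a cube $\bI^{0}$, a number $r>0$ and an integer $1\leqslant j\leqslant n$. For every cube $\bI\subset\bI^{0}$ there are quasi-continuous functions $u_{\bI,m}$, $m\geqslant1$, such that $\sup_{m}u_{\bI,m}\geqslant1$ q.e.\ on $A_{\bI}$ and, for every $p>1$,
\[
\sum_{m\geqslant1}\|u_{\bI,m}\|_{r,p}^{p}\leqslant C\eps^{(k-1)T_{j}-jrp},\qquad\text{where }\eps=|I_{1}|^{H}.
\]
The constant may depend on $\bI^{0}$ and $p$, but not on $\bI$.
\end{prop}

\begin{proof}
We drop the index $\bI$. Let $\Sigma$ be the linear map of $\g^{k-1}$ which multiplies the $i$-th layer of each factor by $\eps^{-\min(i,j)}$. Then $\|\Sigma\|\leqslant\eps^{-j}$ and $\det\Sigma=\eps^{-(k-1)T_{j}}$.

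On $A_{\bI}$ we have $\|X_{J_{l}}\|_{cc}\leqslant C\eps\Lambda^{1/M}$, by (\ref{eq:AI}) and Lemma \ref{lem:max}. Since $\eps\leqslant1\leqslant\Lambda$ and $M\geqslant n$, it follows that $|\Sigma\xi|\leqslant C_{0}\Lambda$ on $A_{\bI}$ for some constant $C_{0}\geqslant1$. Choose a smooth $\chi:\R^{L}\to[0,1]$ which equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Define
\[
u_{m}=\Big(\frac{\Lambda}{m}\Big)^{L+2}\chi\Big(\frac{\Sigma\xi}{2C_{0}m}\Big).
\]
These functions are quasi-continuous, and $\Lambda$ is finite q.e. At a point of $A_{\bI}$ where $\Lambda$ is finite, the choice $m=\lfloor\Lambda\rfloor$ gives $u_{m}\geqslant1$.

Let $\sigma\geqslant0$ be an integer and let $B_{m}=\{x:|\Sigma x|\leqslant4C_{0}m\}$. By the product and chain rules, there is an integer $c=c(\sigma,p,L)$ such that
\[
\sum_{i\leqslant\sigma}\|D^{i}u_{m}\|^{p}\leqslant Cm^{-(L+2)p}\eps^{-j\sigma p}\,\Theta^{c}\,\mathbf{1}_{B_{m}}(\xi),\qquad\Theta=1+\sum_{i\leqslant\sigma}\big(\|D^{i}\Lambda\|^{2}+\|D^{i}\xi\|^{2}\big).
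\]
The functional $\Theta^{c}$ lies in a fixed finite sum of chaoses, and by (F3) its Sobolev norms are bounded uniformly in $\bI$. The gaps of $\bI$ contain those of $\bI^{0}$, so $\xi$ is obtained from $(\hat{X}_{J_{l}})_{l<k}$ by a linear map whose determinant is bounded below. Proposition \ref{prop:density} therefore gives
\[
\E[\Theta^{c}\mathbf{1}_{B_{m}}(\xi)]\leqslant C\,\Leb(B_{m})\leqslant Cm^{L}\eps^{(k-1)T_{j}}.
\]
Consequently $\|u_{m}\|_{\sigma,p}^{p}\leqslant Cm^{-2}\eps^{(k-1)T_{j}-j\sigma p}$ for every integer $\sigma\geqslant0$. By (F1) the same bound holds with $r$ in place of $\sigma$. It remains to sum over $m$.
\end{proof}

\subsection{Sub-division and Weak Compactness}

We can now prove sufficiency for $r>0$, including the case of equality.

\begin{prop}\label{prop:suff}
If $r>0$ and (\ref{eq:main}) holds, then $\Cp_{r,q}(\mathcal{O}_{n,k})=0$.
\end{prop}

\begin{proof}
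Put $\alpha=N-rq/(k-1)$. By (\ref{eq:main}) we have $\alpha>0$, so $N_{j-1}<\alpha\leqslant N_{j}$ for some $1\leqslant j\leqslant n$. Then $\beta(\alpha)=T_{j}-j(N-\alpha)$, and (\ref{eq:main}) becomes
\begin{equation}\label{eq:exponent}
(k-1)T_{j}-jrq\geqslant k/H.
\end{equation}

Fix a cube $\bI^{0}$. For large $\ell$, divide it into cubes $\bI$ of side $2^{-\ell}$. With $\eps=2^{-\ell H}$, there are at most $\eps^{-k/H}$ of them. Define
\[
f_{\ell}=\sup_{\bI,m}\big|(1-\mathcal{L})^{r/2}u_{\bI,m}\big|.
\]
Bounding the supremum of the $p$-th powers by their sum, and using Proposition \ref{prop:ball} and (\ref{eq:exponent}), we find that for $1<p\leqslant q$,
\[
\|f_{\ell}\|_{L^{p}}^{p}\leqslant C\eps^{(k-1)T_{j}-jrp-k/H}\leqslant C\eps^{jr(q-p)}.
\]
Thus $(f_{\ell})$ is bounded in $L^{q}$ and tends to zero in $L^{p}$ for $p<q$. It follows that $f_{\ell}\to0$ weakly in $L^{q}$. By Mazur's lemma, there are finite convex combinations $f=\sum c_{\ell}f_{\ell}$ with $\|f\|_{L^{q}}$ as small as we please.

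Since $U_{r}$ preserves positivity, $U_{r}f_{\ell}\geqslant u_{\bI,m}$ a.e.\ for all $\bI$ and $m$. By (F2), a quasi-continuous version of $U_{r}f_{\ell}$ is therefore at least $1$ q.e.\ on $A_{\bI^{0}}=\bigcup_{\bI}A_{\bI}$. The same is then true of $U_{r}f$, and so $\Cp_{r,q}(A_{\bI^{0}})\leqslant C\|f\|_{L^{q}}$. Hence $\Cp_{r,q}(A_{\bI^{0}})=0$, and countable sub-additivity completes the proof.
\end{proof}

\subsection{The Size of the Target Set}

From now on we fix a cube $\bI$ and write $\Phi$, $\Gamma$, $\xi$ for $\Phi_{\bI}$, $\Gamma_{\bI}$, $\xi_{\bI}$. The symbol $\dim_{\mathrm{H}}$ denotes Euclidean Hausdorff dimension. For $\bt,\bt'\in\bI$ put $Y_{l}=X_{t_{l},t_{l}'}$. By Chen's identity, the $l$-th components of $\Phi(\bt)$ and $\Phi(\bt')$ are
\begin{equation}\label{eq:Y}
\Phi_{l}(\bt)=X_{b_{l},t_{l}}\cdot Y_{l+1}\cdot X_{t_{l+1}',a_{l+1}},\qquad\Phi_{l}(\bt')=X_{b_{l},t_{l}}\cdot Y_{l}\cdot X_{t_{l+1}',a_{l+1}}.
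\end{equation}

\begin{prop}\label{prop:target}
(1) If $0<\alpha\leqslant N$ and $\beta(\alpha)<\vartheta$, then $\dim_{\mathrm{H}}\Gamma\geqslant(k-1)\alpha$ almost surely.

(2) If $Q<\vartheta$, then $\Leb(\Gamma)>0$ almost surely.

(3) If $Q=\vartheta$, then $\Leb(\Gamma)=0$ almost surely.
\end{prop}

\begin{proof}
(1) Let $\Omega_{K}=\{w\in\Omega:\osc([0,1])\leqslant K\}$. These sets increase to $\Omega$, and in this part constants may depend on $K$. Take $\bt,\bt'\in\bI$ such that all the numbers $\tau_{l}=|t_{l}-t_{l}'|$ are positive, and let $\tau_{l_{0}}$ be the smallest of them. The group product is locally Lipschitz. So (\ref{eq:Y}) shows that on $\Omega_{K}$,
\[
\max_{l}|Y_{l}-Y_{l_{0}}|\leqslant C|\Phi(\bt)-\Phi(\bt')|.
\]

Let $1\leqslant j\leqslant n$. Apply Proposition \ref{prop:density}, with $j$ in place of $n$, to the $k$ disjoint intervals with end points $t_{l},t_{l}'$, and take $F=(1+|\eta_{l_{0}}|^{2})^{N}$. It shows that $\eta=(\eta_{1},\ldots,\eta_{k})$ has a density bounded by $C(1+|x_{l_{0}}|^{2})^{-N}$. The first $j$ layers of $Y_{l}$ are $\pm\delta_{\tau_{l}^{H}}\eta_{l}$. Thus, once $\eta_{l_{0}}$ is fixed, the condition $|Y_{l}-Y_{l_{0}}|\leqslant C\rho$ confines $\eta_{l}$ to a set of measure at most $C\rho^{N_{j}}\tau_{l}^{-HQ_{j}}$. Integrating first over $x_l$ for $l\neq l_0$, we get
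\[
\PP\big(\Omega_{K},\ |\Phi(\bt)-\Phi(\bt')|\leqslant\rho\big)\leqslant C\prod_{l\neq l_{0}}\rho^{N_{j}}\tau_{l}^{-HQ_{j}}\leqslant C\rho^{(k-1)N_{j}}\prod_{l=1}^{k}\tau_{l}^{-Q_{j}/\vartheta}.
\]
The last step uses $\prod_{l\neq l_{0}}\tau_{l}\geqslant(\prod_{l}\tau_{l})^{(k-1)/k}$. The bound is trivially true for $j=0$ as well.

Taking a weighted geometric mean of the bounds for two consecutive values of $j$, we may replace $(N_{j},Q_{j})$ by $(\alpha,\beta(\alpha))$. Since $\beta(\alpha)<\vartheta$, the result is integrable over $\bI\times\bI$. So the image $\mu$ of Lebesgue measure on $\bI$ under $\Phi$ satisfies
\begin{equation}\label{eq:energy}
\E\big[\mathbf{1}_{\Omega_{K}}(\mu\otimes\mu)\{(x,y):|x-y|\leqslant\rho\}\big]\leqslant C\rho^{(k-1)\alpha}\qquad(\rho>0).
\end{equation}
Hence, almost surely, $\iint|x-y|^{-s}\mu(dx)\mu(dy)<\infty$ for every $0<s<(k-1)\alpha$. As $\mu$ is a non-zero measure on $\Gamma$, the energy criterion (\cite{Mattila95}, Chapter 8) proves (1).

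(2) Now (\ref{eq:energy}) holds with $\alpha=N$. It says that the functions $x\mapsto\rho^{-L}\mu(B(x,\rho/2))$ have bounded expected squared $L^{2}$-norm on $\Omega_{K}$. By Fatou's lemma, they are almost surely bounded in $L^{2}(\R^{L})$ along some sequence $\rho\to0$. So $\mu$ has a density, and $\Leb(\Gamma)>0$.

(3) Let $\bI'\subset\bI$ be a cube and fix $\bt\in\bI'$. For $\bt'\in\bI'$ we have
\[
\Phi_{l}(\bt')=X_{b_{l},t_{l}}\cdot(Y_{l}\cdot Y_{l+1}^{-1})\cdot X_{t_{l+1},a_{l+1}}.
\]
The outer factors do not depend on $\bt'$, and translations preserve Lebesgue measure. Since $H(k-1)Q=k$, it follows that
\begin{equation}\label{eq:vol}
\Leb(\Phi(\bI'))\leqslant C\,\Leb(\bI')\Big(\max_{l}\frac{\osc(I_{l}')}{|I_{l}'|^{H}}\Big)^{(k-1)Q}.
\end{equation}

Fix $\kappa>0$, an integer $m\geqslant1$ and a large integer $\ell$. Call a cube $\bI'\subset\bI$ \textit{good} if its side is one of $2^{-\ell},2^{-2\ell},\ldots,2^{-m\ell}$ and the maximum in (\ref{eq:vol}) is at most $\kappa$. Then $\bI$ is covered, without overlaps, by the maximal good cubes together with those cubes of side $2^{-m\ell}$ which lie in no good cube. For the latter, we bound the maximum in (\ref{eq:vol}) by $C\Lambda_{\bI'}^{1/M}$, whose moments are uniformly bounded. The Cauchy--Schwarz inequality gives
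\begin{equation}\label{eq:cover}
\E[\Leb(\Gamma)]\leqslant C\kappa^{(k-1)Q}+C\int_{\bI}\PP(\bt\text{ lies in no good cube})^{1/2}d\bt,
\end{equation}
where $C$ does not depend on $\kappa,m,\ell$.

Fix $\bt\in\bI$ with no dyadic coordinate. For each of the $km$ dyadic intervals $[s,s+\tau]$ which contain some $t_{l}$ and have one of the above lengths, consider the rescaled path $\tau^{-H}(w_{s+\tau\cdot}-w_{s})$. These paths are jointly Gaussian and each has law $\PP$. Their cross-covariances tend to zero as $\ell\to\infty$. Indeed, by the explicit covariance function, they are $O(2^{-\ell\min(H,1-H)})$ for two intervals around the same $t_{l}$, and $O(2^{-2\ell(1-H)})$ otherwise. So the joint law converges weakly to $\PP^{\otimes km}$. As the marginals are fixed, approximation in $L^{1}(\PP)$ by bounded continuous functions shows that the probabilities of products of Borel sets converge too. Therefore
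\[
\lim_{\ell\to\infty}\PP(\bt\text{ lies in no good cube})=(1-c_{\kappa}^{k})^{m},\qquad c_{\kappa}=\PP(\osc([0,1])\leqslant\kappa).
\]
The trivial path belongs to the support of the law of $\mathbf{w}$ in $p_{0}$-variation (\cite{FV10}, Section 15.8), so $c_{\kappa}>0$. Letting $\ell\to\infty$, then $m\to\infty$ and then $\kappa\to0$ in (\ref{eq:cover}), we obtain (3).
\end{proof}

\subsection{A Slicing Argument}

Consider the finite-dimensional space of perturbations acting in the gaps of $\bI$,
\[
V=\Big\{\sum_{l<k}v_{l}^{J_{l}}:\ v_{l}\in\mathcal{V}\Big\}\subset\mathcal{H},\qquad\nu=\dim V\geqslant L.
\]
Write $w=w'+h$, where $h$ is a standard Gaussian vector in $V$ and $w'$ is independent of $h$, with law $\PP'$. For $A\subset W$, define the \textit{slice} $A^{w}=\{h\in V:w+h\in A\}$. The slices at $w$ and at $w'$ are translates of each other.

\begin{lem}\label{lem:slice1}
For $w\in\Omega$, the slice $A_{\bI}^{w}$ is Lebesgue null in $V$ if and only if $\Leb(\Gamma(w))=0$. Moreover,
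\[
\dim_{\mathrm{H}}A_{\bI}^{w}\geqslant\nu-L+\dim_{\mathrm{H}}\Gamma(w).
\]
\end{lem}

\begin{proof}
Paths in $V$ are constant on each $I_{l}$, so $\Gamma(w+h)=\Gamma(w)$ for $h\in V$. By (\ref{eq:AI}), $A_{\bI}^{w}=\Psi^{-1}(\Gamma(w))$, where $\Psi(h)=\xi(w+h)$. Up to dilations, $\Psi$ is the product over the gaps of the maps $\Pi_{w}$ of Lemma \ref{lem:dir}. Hence it is polynomial, and every $x\in\R^{L}$ has a preimage at which $d\Psi$ is onto.

Near such a preimage, $\Psi$ is a projection in suitable smooth coordinates. So $x$ has a neighbourhood $B$ such that $A_{\bI}^{w}$ contains a diffeomorphic image of the product of $\Gamma(w)\cap B$ with a $(\nu-L)$-dimensional ball. Finitely many such neighbourhoods cover $\Gamma(w)$. This gives the dimension bound, and it shows that the slice has positive measure if $\Gamma(w)$ does.

Conversely, the critical points of $\Psi$ form a proper algebraic subset of $V$, which is null. Away from this subset, preimages of null sets are null.
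\end{proof}

\begin{lem}\label{lem:slice2}
If $r>0$ and $\Cp_{r,q}(A)=0$, then $\dim_{\mathrm{H}}A^{w}\leqslant\max(\nu-rq,0)$ for almost every $w$.
\end{lem}

\begin{proof}
Let $L^{r,q}(V)$ be the Bessel potential space on $V$. Fix an open ball $B\subset V$ and a function $\chi\in C_{c}^{\infty}(V)$ equal to $1$ on $B$. The Gaussian density is bounded below on the support of $\chi$. So for every integer $\sigma\geqslant0$, Meyer's inequalities give
\[
\int\|\chi\,F(w'+\cdot)\|_{L^{\sigma,q}(V)}^{q}\,\PP'(dw')\leqslant C\|F\|_{\sigma,q}^{q}.
\]
The spaces $L^{q}(\PP';L^{\sigma,q}(V))$ form a complex interpolation scale in $\sigma$ (\cite{Triebel78}, Sections 1.18.4 and 2.4.2). By (F1), the inequality therefore holds with $r$ in place of $\sigma$.

Choose open sets $O_{i}\supset A$ and functions $F_{i}$ with $F_{i}\geqslant1$ a.e.\ on $O_{i}$ and $\|F_{i}\|_{r,q}\leqslant2^{-i}$. For almost every $w'$, the functions $\chi F_{i}(w'+\cdot)$ tend to zero in $L^{r,q}(V)$, and the $i$-th one is at least $1$ a.e.\ on the open set $B\cap O_{i}^{w'}$. Thus $B\cap A^{w'}$ has zero Bessel $(r,q)$-capacity in $V$. Such a set is empty if $rq>\nu$, and it has Hausdorff dimension at most $\nu-rq$ if $rq\leqslant\nu$ (\cite{AH96}, Section 5.1). Exhausting $V$ by countably many balls completes the proof.
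\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Fubini's theorem, Lemma \ref{lem:slice1} and Proposition \ref{prop:target} (2) and (3), every cube $\bI$ satisfies
\begin{equation}\label{eq:prob}
\PP(A_{\bI})>0\ \text{ if }Q<\vartheta,\qquad\PP(A_{\bI})=0\ \text{ if }Q=\vartheta.
\end{equation}

Suppose that (\ref{eq:main}) holds. If $r>0$, we apply Proposition \ref{prop:suff}. If $r=0$, the condition reads $Q\geqslant\vartheta$, and the case $Q=\vartheta$ follows from (\ref{eq:prob}). When $Q>\vartheta$, the condition also holds for some small $r'>0$, so $\Cp_{0,q}(\mathcal{O}_{n,k})\leqslant\Cp_{r',q}(\mathcal{O}_{n,k})=0$.

Suppose now that (\ref{eq:main}) fails. If $Q<\vartheta$, then $\mathcal{O}_{n,k}$ has positive probability by (\ref{eq:prob}), and hence positive capacity. If $Q\geqslant\vartheta$, then necessarily $r>0$. By the continuity of $\beta$, there is $\alpha\in(0,N]$ with
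\[
(k-1)\alpha>L-rq\qquad\text{and}\qquad\beta(\alpha)<\vartheta.
\]
Lemma \ref{lem:slice1} and Proposition \ref{prop:target} (1) show that almost surely
\[
\dim_{\mathrm{H}}A_{\bI}^{w}\geqslant\nu-L+(k-1)\alpha>\max(\nu-rq,0).
\]
By Lemma \ref{lem:slice2}, $\Cp_{r,q}(A_{\bI})>0$. Therefore $\Cp_{r,q}(\mathcal{O}_{n,k})>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
For $H=1/2$ and $k=2$, condition (\ref{eq:main}) is $\beta(N-rq)\geqslant4$.

If $d\geqslant4$, then $\beta(4)=4$, so the condition is $N-rq\geqslant4$.

If $d\in\{2,3\}$ and $n\geqslant2$, then $\beta(\alpha)=2\alpha-d$ on $[d,N_{2}]$, and this interval contains $2+d/2$. So the condition is $N-rq\geqslant2+d/2$.

If $d\in\{2,3\}$ and $n=1$, then $\beta\leqslant d<4$ and $N<2+d/2$. In this case neither (\ref{eq:main}) nor the stated inequality can hold.
\end{proof}

\section{Final Remarks}

Theorem \ref{thm:BM} answers the questions about the threshold raised in Section 4 of \cite{BGLQ16}.

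First, the condition $\dim G^{n}(\R^{d})>rq+4$ proposed there is indeed sufficient, and equality may be allowed. In that form it is also necessary when $d\geqslant4$. For $n\geqslant2$, the constant $4$ has to be replaced by $7/2$ when $d=3$ and by $3$ when $d=2$.

Second, it was conjectured that the Brownian rough path ($n=2$) is non-self-intersecting outside a set of zero $(r,2)$-capacity if and only if $d^{2}+d\geqslant4r+8$. This is true for every integer $r\geqslant1$ and every $d\geqslant2$. In particular the predicted case $d=3$, $r=1$ holds. For real $r\geqslant0$ the criterion remains true when $d\geqslant4$, while the exact range is $r\leqslant5/4$ when $d=3$ and $r=0$ when $d=2$.

Third, the planar Brownian rough path was expected to intersect itself with positive probability. It does not, although the exceptional set has positive $(r,q)$-capacity for every $r>0$. The almost sure statement concerns Brownian motion on the Heisenberg group. It belongs to the setting of Chaleyat-Maurel and Le Gall \cite{CL89}, and we claim no novelty for it.

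Finally, Theorem \ref{thm:main} shows that $\mathcal{O}_{n,k}$ is never slim. On the other hand, (\ref{eq:main}) holds for any given $(r,q)$ once $n$ is large. So the full signature path is quasi-surely non-self-intersecting for every $H>1/4$, as was proved for Brownian motion in \cite{BGLQ16}, but no single truncation has this property.

\end{document}
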